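\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On a chemostat model with differential removal rates]
{On a Chemostat Model with Monotone Response Functions and Differential Removal Rates: competitive exclusion and comparison with earlier criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ species competing for one nutrient in a chemostat with dilution rate $D$ and species-specific removal rates $D_i$. Whether competitive exclusion holds for arbitrary increasing response functions when $D_i\neq D$ is a long-standing question. We prove that it does whenever each death rate $D_i-D$ lies between $0$ and $D/2$. The bound does not depend on the number of species, the response functions, the input concentration or the gaps between the break-even concentrations. We also prove exclusion when $D_i\le D$ for all $i$, and for arbitrary removal rates when no net growth rate at the input concentration exceeds $D$. The main argument combines the equation for the total biomass with Volterra's function, centred at points of the orbit instead of at an equilibrium. It applies as well to multi-strain SIS models with nonlinear incidence and birth-death effect.
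\end{abstract}

\maketitle

\section{Introduction}

The chemostat is the basic model of competition for a single resource; see the monographs \cite{HLRS,SW}. Suppose that $n$ species consume one nutrient and are lost only through the outflow. After the yield constants are scaled out, the nutrient concentration $S$ and the densities $x_1,\dots,x_n$ satisfy
\begin{equation}\label{classical}
\left\{\begin{array}{ll}
S'=D(S^0-S)-\sum_{i=1}^n p_i(S)x_i,& t>0,\\[1mm]
x_i'=\left[p_i(S)-D\right]x_i,& t>0,\ 1\le i\le n.
\end{array}\right.
\end{equation}
Here $S^0>0$ is the input concentration, $D>0$ is the dilution rate and $p_i$ is the \emph{response function} of the $i$th species. Adding the equations shows that $S+\sum_i x_i\to S^0$, so the nutrient can be eliminated. One then obtains the \emph{competitive exclusion principle}: only the species that breaks even at the lowest nutrient level can survive. This was proved by Hsu, Hubbell and Waltman \cite{HHW} for Monod responses and by Armstrong and McGehee \cite{AM} for increasing ones. Butler and Wolkowicz \cite{BW} treated responses that need not be monotone, and another proof for increasing responses is given in \cite{RV}.

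System \eqref{classical} ignores cell death, and it also ignores the retention of biomass that occurs in many reactors \cite{Bernard}. Both effects give each species its own removal rate $D_i>0$, and lead to
\begin{equation}\label{model}
\left\{\begin{array}{ll}
S'=D(S^0-S)-\sum_{i=1}^n p_i(S)x_i,& t>0,\\[1mm]
x_i'=\left[p_i(S)-D_i\right]x_i,& t>0,\ 1\le i\le n,\\[1mm]
S(0)\ge0,\quad x_i(0)>0,& 1\le i\le n.
\end{array}\right.
\end{equation}
Our standing assumption is the following.
\begin{enumerate}
\item[(A)] Each $p_i:[0,\infty)\to\mathbb R$ is locally Lipschitz and nondecreasing, $p_i(0)\le0$, and the equation $p_i(S)=D_i$ has at most one root.
\end{enumerate}
This root is the \emph{break-even concentration} $\lambda_i$, and $\lambda_i=\infty$ if there is none. In a chemostat $p_i(0)=0$; negative values are allowed so that epidemic models with recovery are included. With $\lambda_*=\min\{S^0,\lambda_1,\dots,\lambda_n\}$, competitive exclusion means that every solution of \eqref{model} satisfies, as $t\to\infty$,
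\begin{equation}\label{CE}
S(t)\to\lambda_*,\qquad x_i(t)\to0\ \mbox{ if }\lambda_i>\lambda_*,\qquad
\sum_{i=1}^nD_ix_i(t)\to D(S^0-\lambda_*).
\end{equation}
In particular, if $\lambda_1<S^0$ and $\lambda_1<\lambda_i$ for $i\ge2$, then every solution converges to
\[
E_1=\left(\lambda_1,\ D(S^0-\lambda_1)/D_1,\ 0,\dots,0\right).
\]

The nutrient can no longer be eliminated from \eqref{model}, and much less is known about this system. In 1978, Hsu \cite{Hsu} proved exclusion for Monod responses by means of a Lyapunov function. Wolkowicz and Lu \cite{WL} extended his method to responses that satisfy a comparison inequality between $p_1$ and each other $p_i$. Further conditions on the shape of the responses are found in \cite{Sari,SM}, and a criterion excluding periodic orbits in \cite{FH}. The results closest to ours are those of Wolkowicz and Xia \cite{WX} and of Li \cite{Li}. They allow general responses, provided that the $D_i$ are sufficiently close to $D$. How close they must be depends on the gap between the two lowest break-even concentrations, or on the structure of the responses. These results therefore do not provide a range of death rates that works for all communities. The case of general increasing responses with differential removal rates is recorded as an open problem in \cite{DLS,RV}.

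Related to this problem is the work of Li, Peng and Wang \cite{LPW} on a diffusive SIS model with birth-death effect. Its kinetic part is \eqref{model} with $n=1$, $D=1$, $x_1=I$, $p_1(S)=\beta S-\gamma$ and $D_1=\mu$. For constant coefficients and equal diffusion rates, they showed in \cite[Section 2.3]{LPW} that the endemic equilibrium $(\hat S,\hat I)$ is globally attractive by using the functional
\begin{equation}\label{LPWfun}
\frac12\int_\Omega\left(S+I-\hat S-\hat I\right)^2dx
+\frac{\mu+1}{\beta}\int_\Omega\left(I-\hat I-\hat I\ln\frac I{\hat I}\right)dx .
\end{equation}
The idea is to pair two quantities. The first is the total population, which is not conserved but obeys a linear equation free of the incidence term. The second is Volterra's function, which controls the remainder caused by $\mu\ne1$. The cancellation in \eqref{LPWfun} relies on the incidence being bilinear. Both quantities also appear in our argument, with Volterra's function centred at points of the orbit itself. This gives an inequality from which the response functions have disappeared (Lemma \ref{tangent}), and which can be inserted into the linear equation for the total biomass.

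The paper has two aims. The first and main one is to prove \eqref{CE} under (A) alone when
\[
D\le D_i\le\tfrac32D\qquad\mbox{for all }i;
\]
see Theorem \ref{main}. To our knowledge, this is the first range of positive death rates on which exclusion is shown to hold for all increasing responses and all $n$. The second aim is to treat two complementary regimes. Theorem \ref{retention} covers $D_i\le D$, again under (A) alone. Theorem \ref{slow} covers arbitrary removal rates when $p_i(0)=0$ and $p_i(S^0)\le D_i+D$. We do not answer the question for unrestricted removal rates and responses.

Section \ref{sec2} reduces \eqref{CE} to a statement about the largest nutrient level on a limit set, and derives the inequality mentioned above. Section \ref{sec3} contains the three theorems. In Section \ref{sec4} we apply them to an epidemic model and compare them with the earlier criteria.

In all proofs we rescale time so that $D=1$. We write $r^+=\max\{r,0\}$ and
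\[
g_i=p_i-D_i,\qquad X=\sum_{i=1}^nx_i,\qquad N=S+X,\qquad Z=\sum_{i=1}^n(D_i-1)x_i .
\]
By (A), $g_i<0$ on $[0,\lambda_i)$ and $g_i>0$ on $(\lambda_i,\infty)$.

\section{Properties of solutions to \eqref{model}}\label{sec2}

We first record the boundedness of solutions. We then give a criterion for \eqref{CE}, and finally describe how the nutrient approaches a maximum.

\subsection{Boundedness and the total biomass}

Adding the equations of \eqref{model} gives
\begin{equation}\label{total}
N'=S^0-N-Z .
\end{equation}
Since $p_i(S)x_i=D_ix_i+x_i'$, the nutrient equation can also be written as
\begin{equation}\label{nutrient}
S'=S^0-S-\sum_{i=1}^n\left(D_ix_i+x_i'\right).
\end{equation}

\begin{proposition}\label{bounded}
Problem \eqref{model} has a unique solution. It is defined and bounded on $[0,\infty)$, with $S\ge0$ and $x_i>0$.
\end{proposition}

\begin{proof}
Local existence and uniqueness follow from (A). Each $x_i$ stays positive, and $S'\ge S^0>0$ whenever $S=0$. With $\theta=\min\{1,D_1,\dots,D_n\}$, equation \eqref{total} gives $N'\le S^0-\theta N$. Hence $N$ is bounded.
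\end{proof}

By a \emph{bounded entire solution} we mean a nonnegative solution of the differential equations in \eqref{model} that is defined and bounded on $\mathbb R$. By Proposition \ref{bounded}, the $\omega$-limit set $\mathcal K$ of a solution is nonempty, compact and invariant. Thus each point of $\mathcal K$ lies on a bounded entire solution contained in $\mathcal K$.

\subsection{Equilibria and a criterion for exclusion}

At an equilibrium one has $\sum_iD_ix_i=S^0-S$, and $x_i=0$ unless $\lambda_i=S$. In particular $S\le S^0$, with equality only at the washout state $E_0=(S^0,0,\dots,0)$.

\begin{proposition}\label{criterion}
Let $\mathcal K$ be the $\omega$-limit set of a solution of \eqref{model}, and let $M=\max_{\mathcal K}S$. If every point of $\mathcal K$ with $S=M$ is an equilibrium, then the solution satisfies \eqref{CE}.
\end{proposition}

\begin{proof}
We have $M=\limsup_{t\to\infty}S(t)$, and $M\le S^0$ by the hypothesis. Every species with $\lambda_i>M$ decays exponentially. Put
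\[
y=\sum_{\lambda_i=M}D_ix_i,\qquad y^*=S^0-M .
\]
On $\mathcal K$ we have $y'=\sum_{\lambda_i=M}D_ig_i(S)x_i\le0$, with equality only if $y=0$ or $S=M$. In the latter case the point is an equilibrium, so $y=y^*$. Hence
\begin{equation}\label{ystrict}
y'<0\quad\mbox{at each point of $\mathcal K$ where }y\notin\{0,y^*\}.
\end{equation}

Suppose that $y(t)$ does not converge. Choose $c\notin\{0,y^*\}$ strictly between its lower and upper limits. There are times $t_k\to\infty$ with $y(t_k)=c$ and $y'(t_k)\ge0$. A limit point of the solution along these times contradicts \eqref{ystrict}. So $y(t)$ converges. Its limit is $y^*$, because $\mathcal K$ contains an equilibrium with $S=M$.

Assume first that $M<S^0$. Then $y\equiv y^*>0$ on $\mathcal K$. By invariance $y'=0$ on $\mathcal K$, and so $S\equiv M$ there. Thus $S(t)\to M$. A species with $\lambda_i<M$ would be unbounded, so $M=\lambda_*$ and \eqref{CE} holds.

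Assume next that $M=S^0$. Then $E_0\in\mathcal K$, and $x_i(t)\to0$ whenever $\lambda_i\ge S^0$. Suppose that some $\lambda_i<S^0$, and let $u=\sum_{\lambda_i<S^0}x_i$. Since $u>0$ and $\liminf_{t\to\infty}u=0$, there are times $t_k\to\infty$ with $u(t_k)\to0$ and $u'(t_k)\le0$. Any limit point of the solution along these times has $X=0$. The bounded entire solution through such a point satisfies $S'=S^0-S$, so the point is $E_0$. Therefore $S(t_k)\to S^0$, which forces $u'(t_k)>0$ for large $k$. This is a contradiction. Hence $\lambda_*=S^0$ and $X(t)\to0$, and \eqref{CE} follows.
\end{proof}

\subsection{Volterra's function along an orbit}

The next lemma is the only information about the individual species that is used in the main argument.

\begin{lemma}\label{tangent}
For every nonnegative solution of the equations in \eqref{model} and every $i$, the following hold.
\begin{enumerate}
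\item[\rm(i)] If $s\le t$ and $S\le S(t)$ on $[s,t]$, then
\begin{equation}\label{tangentineq}
x_i(s)\ge x_i(t)-(t-s)\,x_i'(t).
\end{equation}
\item[\rm(ii)] If $S$ is nondecreasing on an interval, then $x_i$ is convex on that interval.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x_i>0$, since otherwise $x_i\equiv0$. Volterra's function centred at $x_i(t)$ is nonnegative:
\[
x_i(s)-x_i(t)-x_i(t)\ln\frac{x_i(s)}{x_i(t)}\ge0 .
\]
As $g_i$ is nondecreasing,
\[
\ln\frac{x_i(s)}{x_i(t)}=-\int_s^tg_i(S(r))\,dr\ge-(t-s)\,g_i(S(t)).
\]
These two inequalities give (i). In (ii), $(\ln x_i)'=g_i(S)$ is nondecreasing. So $\ln x_i$ is convex, and hence so is $x_i$.
\end{proof}

The monotonicity of the total growth rate implied by (ii) is related to the one-sided estimates used for selection models with a fast nutrient; see, for instance, \cite{LPT}. Part (i) does not require $S$ to be monotone. It therefore reaches back through any number of oscillations, as long as they stay below the level $S(t)$.

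\begin{lemma}\label{ascent}
Consider a bounded entire solution that is not an equilibrium, and suppose that $S$ attains its supremum over $\mathbb R$. After a translation of time, there is $L>0$ such that
\begin{equation}\label{rise}
S(L)=\sup_{\mathbb R}S,\qquad S'(0)=S'(L)=0,\qquad S'>0\ \mbox{ on }(0,L).
\end{equation}
Moreover, every $x_i'$ is nondecreasing on $[0,L]$, and
\begin{equation}\label{bdef}
b:=\sum_{i=1}^nD_ix_i'(L)=X'(L)+Z'(L)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let the supremum be attained at $t_1$, so that $S'(t_1)=0$. Take $t=t_1$ in \eqref{tangentineq} and let $s\to-\infty$. Since $x_i$ is bounded, we get $x_i'(t_1)\ge0$. These derivatives do not all vanish, because the solution is not an equilibrium. Thus $b:=\sum_iD_ix_i'(t_1)>0$.

The function $S'$ is Lipschitz, and almost everywhere
\[
S''=-S'-\sum_i\frac{d}{dt}\big(p_i(S)\big)\,x_i-\sum_ip_i(S)x_i' .
\]
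The first two terms on the right are bounded in absolute value by a constant times $|S'|$. If $x_i'(t_1)>0$, then $p_i(S(t_1))>D_i$, so the last sum is at least $b$ at $t_1$. Hence $S''\le-b/2$ almost everywhere near $t_1$, and $S'>0$ on a left neighbourhood of $t_1$.

Let $(t_0,t_1)$ be the maximal interval of this form on which $S'>0$. By Lemma \ref{tangent}(ii), each $x_i$ is convex there. Suppose that $t_0=-\infty$. A bounded convex function on $(-\infty,t_1]$ is nondecreasing, so $S$, $x_i$ and $x_i'$ are all nondecreasing there. By \eqref{nutrient}, $S'$ is then nonincreasing. It is therefore bounded below by a positive constant near $-\infty$, which contradicts the boundedness of $S$. So $t_0$ is finite and $S'(t_0)=0$. It remains to translate $t_0$ to $0$.
\end{proof}

\section{Competitive exclusion}\label{sec3}

In view of Proposition \ref{criterion} and Lemma \ref{ascent}, to prove \eqref{CE} it suffices to show that no bounded entire solution satisfies \eqref{rise} and \eqref{bdef}. We do this in the first two cases below. In the third case we construct a Lyapunov function.

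\subsection{The case of $D\le D_i\le\frac32D$}

This is the main result of the paper.

\begin{theorem}\label{main}
Assume {\rm(A)}, and that $D\le D_i\le\frac32D$ for $1\le i\le n$. Then every solution of \eqref{model} satisfies \eqref{CE}.
\end{theorem}

\begin{proof}
Suppose that some bounded entire solution satisfies the conclusions of Lemma \ref{ascent}. The coefficients $D_i-1$ of $Z$ lie in $[0,\frac12]$. We reach a contradiction in four steps.

\medskip
{\bf Step 1: An upper bound for the total biomass in the past.} For $t\le L$, define
\[
f(t)=S^0-N(t)-Z(L)+(L+1-t)Z'(L),\qquad \varphi(t)=-X'(t)-Z'(L).
\]
By \eqref{total}, $f$ is of class $C^2$ and
\begin{equation}\label{feq}
f'(t)+f(t)=Z(t)-Z(L)+(L-t)Z'(L).
\end{equation}
Since $S(L)$ is the supremum of $S$, Lemma \ref{tangent}(i) applies on $[t,L]$. As $D_i-1\ge0$, it shows that the right-hand side of \eqref{feq} is nonnegative. So $e^tf(t)$ is nondecreasing. It tends to $0$ as $t\to-\infty$, because $|f|$ grows at most linearly. Therefore
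\begin{equation}\label{fpos}
f(t)\ge0\qquad\mbox{for all }t\le L .
\end{equation}

We also note that $f'=\varphi-S'$. Together with \eqref{rise}, \eqref{bdef} and \eqref{feq}, this gives
\begin{equation}\label{fbc}
f'(0)=\varphi(0),\qquad f'(L)=\varphi(L)=-b,\qquad f(L)=b .
\end{equation}
On $[0,L]$ every $x_i'$ is nondecreasing. Thus $\varphi$ is nonincreasing there, and
\[
Z'(L)-Z'(t)\le\tfrac12\left[X'(L)-X'(t)\right]=\tfrac12\left[\varphi(t)+b\right].
\]
Differentiating \eqref{feq}, we obtain
\begin{equation}\label{fdiff}
f''+f'\ge-\tfrac12(\varphi+b)\qquad\mbox{on }[0,L].
\end{equation}

\medskip
{\bf Step 2: Comparison of two passages through the same level.} We claim that
\begin{equation}\label{key}
f(t)\ge t\,\varphi^+(t)\qquad\mbox{for }0\le t\le L .
\end{equation}
By \eqref{fpos}, we may assume that $\varphi(t)>0$. Let $s\le t$ be such that $S\le S(t)$ on $[s,t]$. Summing \eqref{tangentineq} over $i$, we find
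\begin{align*}
f(t)-f(s)&=S(s)-S(t)+X(s)-X(t)-(t-s)Z'(L)\\
&\ge S(s)-S(t)+(t-s)\varphi(t).
\end{align*}
Since $f(s)\ge0$, it follows that
\begin{equation}\label{passage}
f(t)\ge S(s)-S(t)+(t-s)\varphi(t).
\end{equation}
The right-hand side of \eqref{passage} tends to $+\infty$ as $s\to-\infty$. Hence
\[
s_*=\inf\{s\le t:\ S\le S(t)\mbox{ on }[s,t]\}
\]
is finite. By continuity $S(s_*)=S(t)$, and by \eqref{rise} $s_*\le0$. Taking $s=s_*$ in \eqref{passage} proves \eqref{key}.

The rest of the proof uses only \eqref{fbc}--\eqref{key}, the monotonicity of $\varphi$ and the inequality $b>0$.

\medskip
{\bf Step 3: A lower bound for $f'(1)$.} Put $a=\varphi(0)+b$. Since $\varphi$ is nonincreasing and $\varphi(L)=-b$, we have $a\ge0$ and $\varphi+b\le a$ on $[0,L]$. By \eqref{fdiff}, $(e^tf')'\ge-\frac12ae^t$. Integrating from $0$, where $f'(0)=a-b$, we get
\begin{equation}\label{early}
e^tf'(t)+b\ge\frac{3-e^t}{2}\,a\qquad\mbox{for }0\le t\le L .
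\end{equation}
At $t=L$ the left-hand side equals $(1-e^L)b<0$. Thus $e^L>3$, and in particular $L>1$. Since $(3-e)/(2e)>\frac1{20}$, inequality \eqref{early} at $t=1$ yields
\begin{equation}\label{lower}
f'(1)\ge\frac a{20}-\frac be .
\end{equation}

\medskip
{\bf Step 4: An upper bound for $f'(1)$.} Let $\kappa=1/\sqrt2$ and $\psi(t)=e^{\kappa(t-1)}$. By \eqref{fdiff},
\begin{align*}
\frac d{dt}\Big\{\psi\,\big[f'+(1-\kappa)f\big]\Big\}
&=\psi\,\big[f''+f'+\kappa(1-\kappa)f\big]\\
&\ge-\frac b2\,\psi-\psi\left[\frac12\varphi-\kappa(1-\kappa)f\right].
\end{align*}
We integrate over $[1,L]$. By \eqref{fbc}, the expression in braces equals $-\kappa b\psi(L)$ at $t=L$. Moreover, $\frac12\int_1^L\psi\,dt=\kappa[\psi(L)-1]$ because $2\kappa^2=1$. The terms containing $\psi(L)$ cancel, and we are left with
\begin{equation}\label{late}
f'(1)+(1-\kappa)f(1)+\kappa b\le\int_1^L\psi\left[\frac12\varphi-\kappa(1-\kappa)f\right]dt .
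\end{equation}

Observe that $\frac12=\kappa(1-\kappa)(1+\sqrt2)$. By \eqref{key} and the monotonicity of $\varphi$,
\[
\frac12\varphi(t)-\kappa(1-\kappa)f(t)\le\kappa(1-\kappa)\,\big(1+\sqrt2-t\big)^+\,\varphi^+(1)
\qquad\mbox{for }1\le t\le L .
\]
The right-hand side of \eqref{late} is therefore at most
\[
\varphi^+(1)\,\kappa(1-\kappa)\int_0^{\sqrt2}e^{\kappa r}\big(\sqrt2-r\big)\,dr
=\big(\sqrt2-1\big)(e-2)\,\varphi^+(1).
\]
Now $(\sqrt2-1)(e-2)<0.30$ and $1-\kappa>0.29$. Also $f(1)\ge\varphi^+(1)$ by \eqref{key}, and $\varphi^+(1)\le a$. Hence \eqref{late} gives
\begin{equation}\label{upper}
f'(1)\le\frac a{100}-\frac b{\sqrt2}.
\end{equation}
Since $a\ge0$, $b>0$ and $e>\sqrt2$, inequalities \eqref{lower} and \eqref{upper} are incompatible. This proves the theorem.
\end{proof}

\begin{remark}\label{focus}
Suppose that $\lambda_1<S^0$, that $\lambda_1<\lambda_i$ for $i\ge2$, and that the $p_i$ are of class $C^1$ with $p_1'(\lambda_1)>0$. Put $\alpha=p_1'(\lambda_1)D(S^0-\lambda_1)/D_1$. The eigenvalues at $E_1$ are $p_i(\lambda_1)-D_i<0$ for $i\ge2$, together with the roots of
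\[
z^2+(D+\alpha)z+D_1\alpha=0 .
\]
So $E_1$ is linearly stable, and under the hypotheses of Theorem \ref{main} it is globally asymptotically stable among positive solutions. If $D_1>D$ and $\alpha$ is near $D$, the two roots are not real. Thus the nutrient can oscillate forever in the range of Theorem \ref{main}, and no proof could proceed by showing that $S$ is eventually monotone.
\end{remark}

\subsection{The case of $D_i\le D$}

When biomass is retained, the last rise of the nutrient can be ruled out without looking further into the past.

\begin{theorem}\label{retention}
Assume {\rm(A)}, and that $0<D_i\le D$ for $1\le i\le n$. Then every solution of \eqref{model} satisfies \eqref{CE}.
\end{theorem}

\begin{proof}
Suppose again that a bounded entire solution satisfies the conclusions of Lemma \ref{ascent}. Let
\[
U=N+Z=S+\sum_{i=1}^nD_ix_i .
\]
By \eqref{total}, $U'+U=S^0+Z'$. Since $D_i-1\le0$, the Lipschitz function $Z'$ is nonincreasing on $[0,L]$. Hence $(e^tU')'=e^tZ''\le0$ almost everywhere on $[0,L]$. As $U'(L)=b>0$, it follows that $U'>0$ on $[0,L]$. By \eqref{nutrient}, $S'=S^0-U-X'$ is then strictly decreasing on $[0,L]$. This contradicts $S'(0)=S'(L)=0$.
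\end{proof}

\subsection{The case of $p_i(S^0)\le D_i+D$}

If the net growth rates are moderate, the removal rates may be arbitrary. Here we use a Lyapunov function that contains the square of the total uptake, whereas \eqref{LPWfun} contains the square of the total population.

\begin{theorem}\label{slow}
Assume {\rm(A)}, and that $p_i(0)=0$ and $p_i(S^0)\le D_i+D$ for $1\le i\le n$. Then every solution of \eqref{model} satisfies \eqref{CE}.
\end{theorem}

\begin{proof}
We show that the $\omega$-limit set $\mathcal K$ consists of equilibria, so that Proposition \ref{criterion} applies. Since $p_i\ge0$, we have $S'\le S^0-S$.

If $S(t)>S^0$ for all $t\ge0$, then $S\equiv S^0$ on $\mathcal K$. So $p_i(S^0)x_i=0$ and $x_i'=-D_ix_i$ on $\mathcal K$. Boundedness in the past gives $\mathcal K=\{E_0\}$.

Otherwise $S(t)\le S^0$ for all large $t$. Define
\[
F=\sum_{i=1}^np_i(S)x_i,\qquad
\Phi_i(S)=\int_{\min\{\lambda_i,S^0\}}^Sp_i(r)\left[1-g_i(r)\right]dr,
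\]
and
\[
V=\frac12\left(S^0-F\right)^2+SF-\sum_{i=1}^n\Phi_i(S)x_i .
\]
The integrand in $\Phi_i$ is nonnegative on $[0,S^0]$, so $\Phi_ig_i\ge0$ there. If $\lambda_i\le S^0$, the integrand is positive near $\lambda_i$, and $\Phi_ig_i$ vanishes in $[0,S^0]$ only at $\lambda_i$. Using $S^0-F=S+S'$, we compute, almost everywhere,
\begin{align*}
V'&=-S'F'+S'F-S'\sum_ip_i(S)\left[1-g_i(S)\right]x_i-\sum_i\Phi_i(S)g_i(S)x_i\\
&=-\sum_iS'\,\frac d{dt}\big(p_i(S)\big)\,x_i-\sum_i\Phi_i(S)g_i(S)x_i\\
&\le-\sum_i\Phi_i(S)g_i(S)x_i .
\end{align*}
Thus $V$ is eventually nonincreasing, and so it is constant on $\mathcal K$. Applying the same inequality to the entire solutions in $\mathcal K$, we get $\Phi_i(S)g_i(S)x_i=0$ on $\mathcal K$. Hence $x_i'=0$ on $\mathcal K$ if $\lambda_i\le S^0$, while $x_i=0$ on $\mathcal K$ if $\lambda_i>S^0$.

Along an entire solution in $\mathcal K$, all the $x_i$ are therefore constant. If some $x_i$ is positive, then $S\equiv\lambda_i$. If none is, then $S\equiv S^0$ by boundedness. In both cases the solution is an equilibrium.
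\end{proof}

\section{Summary and Discussion}\label{sec4}

\subsection{Summary of the results}

For nondecreasing responses and any number of species, we have proved competitive exclusion in three regimes: death rates of at most half the dilution rate, removal rates of at most the dilution rate, and net growth rates of at most the dilution rate. The break-even concentrations may be arbitrarily close, or equal. In the first two regimes no bound on the size or the slope of the responses is needed.

Theorems \ref{main} and \ref{retention} do not require $p_i\ge0$. They therefore apply to the following multi-strain version, with nonlinear incidence, of the kinetic system in \cite{LPW}:
\begin{equation}\label{SIS}
\left\{\begin{array}{ll}
S'=\Lambda-S-\sum_{i=1}^nh_i(S)I_i+\sum_{i=1}^n\gamma_iI_i,& t>0,\\[1mm]
I_i'=\left[h_i(S)-\gamma_i-\mu_i\right]I_i,& t>0,\ 1\le i\le n.
\end{array}\right.
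\end{equation}
Here $\Lambda>0$, $\gamma_i\ge0$ and $\mu_i>0$, and each $h_i$ is locally Lipschitz and strictly increasing with $h_i(0)=0$. Let $\lambda_i$ be the root of $h_i(S)=\gamma_i+\mu_i$, with $\lambda_i=\infty$ if there is none.

\begin{corollary}
Assume that either $1\le\mu_i\le\frac32$ for all $i$, or $\mu_i\le1$ for all $i$. If $\lambda_1<\Lambda$ and $\lambda_1<\lambda_i$ for $i\ge2$, then every positive solution of \eqref{SIS} converges to $\left(\lambda_1,(\Lambda-\lambda_1)/\mu_1,0,\dots,0\right)$, whatever the recovery rates $\gamma_i$.
\end{corollary}

\begin{proof}
System \eqref{SIS} is \eqref{model} with $D=1$, $S^0=\Lambda$, $p_i=h_i-\gamma_i$ and $D_i=\mu_i$.
\end{proof}

For bilinear incidence, exclusion results of this kind go back to Bremermann and Thieme \cite{BT}, and the surviving strain has the largest basic reproduction number. In \eqref{SIS} the survivor is the strain with the smallest $\lambda_i$, which need not be the one that maximizes $h_i(\Lambda)/(\gamma_i+\mu_i)$.

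\subsection{Discussion}

\subsubsection{Comparison with earlier criteria}
Table \ref{tab} lists sufficient conditions for exclusion. The earlier results that allow $D_i\ne D$ all depend on the responses, either through their shape or through the admissible distance between $D_i$ and $D$. Theorems \ref{main} and \ref{retention} do not. On the other hand, several of the earlier results admit non-monotone responses or variable yields, which our proofs do not.

\begin{table}[htb]
\centering
\small
\begin{tabular}{|l|p{5.3cm}|p{4.3cm}|}
\hline
Result & Response functions & Removal rates\\
\hline
\cite{HHW} & Monod & $D_i=D$\\
\hline
\cite{AM,BW,RV} & general & $D_i=D$\\
\hline
\cite{Hsu} & Monod & arbitrary\\
\hline
\cite{Sari,SM,WL} & comparison inequalities between $p_1$ and each other $p_i$ & arbitrary\\
\hline
\cite{Li,WX} & general & close to $D$, in a sense that depends on the responses\\
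\hline
Theorem \ref{main} & (A) & $D\le D_i\le\frac32D$\\
\hline
Theorem \ref{retention} & (A) & $D_i\le D$\\
\hline
Theorem \ref{slow} & (A), $p_i(0)=0$, $p_i(S^0)\le D_i+D$ & no further restriction\\
\hline
\end{tabular}
\medskip
\caption{Sufficient conditions for competitive exclusion in \eqref{model}.}
\label{tab}
\end{table}

\subsubsection{Implications for selection}
Write $D_i=D+k_i$, where $k_i\ge0$ is a death rate. By Theorem \ref{main}, a chemostat operated at $D\ge2\max_ik_i$ selects the species with the lowest break-even concentration, provided that this concentration is below $S^0$. The condition can be checked without measuring the kinetics. Conversely, exclusion can fail in a chemostat with nondecreasing responses and $k_i\ge0$ only if two things happen together: some species has $k_i>D/2$, and some species has a net growth rate $p_j(S^0)-D_j$ larger than $D$.

\subsubsection{Limits of the method}
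We do not claim that the constant $\frac32$ is optimal, and we assert nothing about larger removal rates beyond Theorem \ref{slow}. The upper bound on $D_i$ enters the proof of Theorem \ref{main} only through \eqref{fdiff}. The lower bound $D_i\ge D$ is needed for \eqref{fpos}. For this reason, communities with some removal rates below $D$ and others above it are covered only by Theorem \ref{slow}. Finally, Lemma \ref{tangent} concerns a well-mixed population, and the argument does not extend as it stands to models with spatial movement.

\end{document}
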